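\documentclass[a4paper, oneside, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts, mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}

\title{Intersecting ellipsoids induced by a max-sum matching in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a perfect matching of maximum total length on an even set in $\mathbb R^d$. We prove that for $d\geq 7$ some point $o$ satisfies $\|a-o\|+\|b-o\|\leq\sqrt{2d/(d+1)}\,\|a-b\|$ for all its edges $ab$. This factor is optimal. The planar case is Fingerhut's conjecture, proved by Barabanshchikova and Polyanskii. For $3\leq d\leq 6$, we obtain the factor corresponding to dimension $d+1$. In every dimension, we determine the largest ratio between a minimum Steiner star and a maximum matching, and we prove the red-blue version with the optimal factor $\sqrt2$. We also show that the diametral balls of the edges need not intersect in $\mathbb R^3$.
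\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem~\cite{Tverberg} splits every sufficiently large finite set in $\mathbb R^d$ into a prescribed number of parts with intersecting convex hulls. If the parts are required to be pairs, then segments are too thin, and one replaces them by larger convex sets. For example, write $B(ab)$ for the closed ball with diameter $ab$. A geometric graph is a \textit{Tverberg graph}~\cite{SoberonTang} if the balls $B(ab)$ of its edges have a common point. This paper concerns the ellipsoids
\[
    \mathcal E_\lambda(ab)\coloneqq\big\{p\in\mathbb R^d:\|a-p\|+\|b-p\|\leq\lambda\|a-b\|\big\}.
\]
Note that $B(ab)\subseteq\mathcal E_{\sqrt2}(ab)$.

An \textit{even set} consists of an even number of labelled points, which may coincide. We denote the total length of a matching $\mathcal M$ by $\cost(\mathcal M)$ and call a perfect matching of the largest cost a \textit{max-sum matching}. In 1995, Fingerhut~\cite{Eppstein} asked whether the ellipses $\mathcal E_{2/\sqrt3}(ab)$ of a planar max-sum matching always intersect. Bereg et al.~\cite{Bereg} showed that such a matching is a Tverberg graph, which gives the factor $\sqrt2$. Barabanshchikova and Polyanskii~\cite{BP} then answered Fingerhut's question affirmatively. Their theorem is the case $d=2$ of the following natural statement, in which
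\[
    \lambda_d\coloneqq\sqrt{\frac{2d}{d+1}}.
\]

\begin{conjecture}\label{conj}
If $\mathcal M$ is a max-sum matching of an even set in $\mathbb R^d$, where $d\geq2$, then
\[
    \bigcap_{ab\in\mathcal M}\mathcal E_{\lambda_d}(ab)\neq\emptyset.
\]
\end{conjecture}

No smaller factor can work. To see this, let $t(S)\coloneqq\min_p\sum_{x\in S}\|x-p\|$ be the length of a \textit{minimum Steiner star} of $S$. If the ellipsoids $\mathcal E_\lambda(ab)$ of a perfect matching $\mathcal M$ intersect, then $t(S)\leq\lambda\cost(\mathcal M)$. Now let $S$ consist of two copies of each vertex of a regular $d$-simplex with unit edges. Its max-sum matchings have cost $d+1$, while $t(S)=(d+1)\lambda_d$.

To our knowledge, even the factor $\sqrt2$ was not known for $d\geq3$. Our main result settles Conjecture~\ref{conj} in all but four dimensions.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} holds for every $d\geq7$. For $3\leq d\leq6$, it holds with $\lambda_{d+1}$ in place of $\lambda_d$.
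\end{theorem}

We have not been able to reach $\lambda_d$ for $3\leq d\leq6$, and there the conjecture remains open. However, we prove its consequence for Steiner stars in all dimensions.

\begin{theorem}\label{thm:star}
If $\mathcal M$ is a max-sum matching of an even set $S\subset\mathbb R^d$, where $d\geq2$, then $t(S)\leq\lambda_d\cost(\mathcal M)$.
\end{theorem}

By the example above, this bound is tight for every $d$. The planar case was conjectured by Suri and proved by Fekete and Meijer~\cite{FM}. In $\mathbb R^3$, they obtained the factor $\sqrt2$, which Theorem~\ref{thm:star} lowers to $\sqrt{3/2}$.

P\'erez-Lantero and Seara~\cite{PS} proved a red-blue analogue of Fingerhut's conjecture in the plane, with the optimal factor $\sqrt2$. Polyanskii~\cite[Subsection~4.2]{Survey} asked whether it holds regardless of the dimension. The answer is yes.

\begin{theorem}\label{thm:redblue}
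Given equally many red and blue points in $\mathbb R^d$, let $\mathcal M$ have the largest cost among the perfect red-blue matchings. Then $\bigcap_{ab\in\mathcal M}\mathcal E_{\sqrt2}(ab)\neq\emptyset$.
\end{theorem}

Pirahmad, Polyanskii, and Vasilevskii~\cite[Problem~9.3]{PPV} asked whether the theorem of Bereg et al.\ also extends to higher dimensions; see also~\cite[Subsection~4.2]{Survey}. It does not, so diametral balls cannot be used to bound the factor for $d\geq3$.

\begin{proposition}\label{prop:balls}
There are eight distinct points in $\mathbb R^3$ with a max-sum matching that is not a Tverberg graph.
\end{proposition}

Our proofs combine the optimization approach of~\cite{PPV, BP} with linear programming duality. In the plane, one can center pairwise intersecting disks at the points so that the disks of matched points touch externally. This follows from the work of Tamir and Mitchell~\cite{TM}, and Carrus, Johnston, Pirahmad, and Polyanskii~\cite[Lemma~5]{CJPP} recently used it to find Tverberg matchings in normed planes. Pairwise intersecting balls in $\mathbb R^d$ acquire a common point when their radii are multiplied by $\lambda_d$; see~\cite{Grunbaum}. So such balls would prove Conjecture~\ref{conj}, but they need not exist. For two equilateral triangles inscribed in orthogonal great circles of the unit sphere in $\mathbb R^4$, the radii would sum to at least $3\sqrt3$, whereas the largest cost is $2\sqrt3+\sqrt2$. The theorem of Edmonds~\cite{Edmonds} describes this defect by a tree, and we use a connectedness argument on that tree to distribute the defect among the points.

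Section~\ref{sec:aux} introduces the tree and the lemmas shared by Theorems~\ref{thm:main} and~\ref{thm:star}. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, with one numerical estimate postponed to Subsection~\ref{sub:lemma}. The other three results are proved in Section~\ref{sec:other}.

\section{Auxiliary notation and facts}\label{sec:aux}

Theorems~\ref{thm:main} and~\ref{thm:star} are trivial for two points. So we fix an even set $S\subset\mathbb R^d$ with $|S|\geq4$ and a max-sum matching $\mathcal M$ of $S$. For $\gamma\in\mathbb R^S$ and $U\subseteq S$, put $\gamma(U)\coloneqq\sum_{x\in U}\gamma_x$.

\subsection{The tree of a max-sum matching}

A set \textit{separates} two points if it contains exactly one of them. A family of sets is \textit{laminar} if any two of its members are nested or disjoint. We use the dual form of the perfect matching polytope theorem.

\begin{theorem}[Edmonds~\cite{Edmonds}; see {\cite[Chapters~25 and~26]{Schrijver}}]
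There are real numbers $R_x$ for $x\in S$, a laminar family $\mathcal L$ of odd subsets of $S$, and numbers $z_U>0$ for $U\in\mathcal L$ such that
\[
    \|x-y\|\leq R_x+R_y-\sum_{U\in\mathcal L\text{ separating }x,y}z_U
\]
for all distinct $x,y\in S$, with equality for $xy\in\mathcal M$. Moreover, each $U\in\mathcal L$ separates the endpoints of exactly one edge of $\mathcal M$.
\end{theorem}

If $U$ or $S\setminus U$ is a singleton $\{x\}$, we delete $U$ and subtract $z_U$ from $R_x$. Thus we may assume that $3\leq|U|\leq|S|-3$ for all $U\in\mathcal L$.

Let $T$ be the tree with node set $\mathcal L\cup\{S\}$ in which each $U\in\mathcal L$ is joined by an \textit{arc} of length $z_U$ to the smallest node properly containing it. We view the arcs as segments, so $T$ is a compact metric space with distance $\dist$. For $x\in S$, let $\tau_x$ be the smallest node containing $x$. Then, for distinct $x,y\in S$,
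\begin{equation}\label{eq:dual}
    \|x-y\|\leq R_x+R_y-\dist(\tau_x,\tau_y),\quad\text{with equality if }xy\in\mathcal M.
\end{equation}
Every arc splits $S$ into two \textit{sides}, according to the positions of the nodes $\tau_x$. Each side has at least three points, and exactly one edge of $\mathcal M$ joins the two sides.

\begin{lemma}\label{lem:radius}
For all $x\in S$ and $c\in T$, we have $R_x\geq\dist(\tau_x,c)$.
\end{lemma}
\begin{proof}
Let $ab\in\mathcal M$ be an edge not incident to $x$. Substituting~\eqref{eq:dual} into the triangle inequality $\|a-b\|\leq\|x-a\|+\|x-b\|$ gives
\[
    2R_x\geq\dist(\tau_x,\tau_a)+\dist(\tau_x,\tau_b)-\dist(\tau_a,\tau_b).
\]
That is, $R_x$ is at least the distance from $\tau_x$ to the path $[\tau_a,\tau_b]$. In particular, $R_x\geq0$.

If $c\neq\tau_x$, take the arc containing the final piece of the path from $\tau_x$ to $c$. Its side not containing $x$ has at least three points, only one of which is matched to the other side. Hence this side contains an edge $ab\in\mathcal M$. The path from $\tau_x$ to $[\tau_a,\tau_b]$ contains $c$, and the lemma follows.
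\end{proof}

We will root $T$ at various points $c\in T$. If $c$ is interior to an arc, we subdivide this arc at $c$. For an arc $e$ of the rooted tree, let $z_e$ be its length and let $S_e$ be its side away from $c$. Thus $\dist(\tau_x,c)=\sum_{e:\,x\in S_e}z_e$. A \textit{branch at $c$} is a set $S_e$ with $e$ incident to $c$. The branches at $c$ are pairwise disjoint, and every $S_e$ lies in one of them.

\subsection{Balls without a common point}\label{sub:balls}

We need the standard optimality condition that was also the main tool in~\cite{BP}.

\begin{proposition}[{\cite[Proposition~10]{BP}}]\label{prop:opt}
Suppose that the maximum of finitely many convex functions on $\mathbb R^d$ is minimized at $p$, and that the functions attaining this maximum at $p$ are differentiable there. Then the convex hull of their gradients at $p$ contains the zero vector.
\end{proposition}

Let $1<\lambda<\sqrt2$ and $\nu\coloneqq\lambda^2-1$. For $x\in S$, let $s_x:T\to\mathbb R$ be a continuous function with
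\begin{equation}\label{eq:s}
    0\leq s_x(c)\leq\dist(\tau_x,c).
\end{equation}
By Lemma~\ref{lem:radius}, we have $R_x-s_x(c)\geq0$. For the rest of this subsection, assume that
\begin{equation}\label{eq:empty}
    f_c(p)\coloneqq\max_{x\in S}\Big(\|x-p\|-\lambda\big(R_x-s_x(c)\big)\Big)>0\quad\text{for all }c\in T\text{ and }p\in\mathbb R^d.
\end{equation}

The function $f_c$ has a unique minimizer $o_c$. Indeed, if there were two, then a term attaining the maximum at their midpoint would be constant on the segment between them, which is impossible. Since $f_c(p)$ is jointly continuous and tends to infinity with $\|p\|$ uniformly in $c$, the point $o_c$ depends continuously on $c$.

Let $Z_c$ be the set of $x\in S$ attaining the maximum in $f_c(o_c)$. For $x\in Z_c$, put
\begin{equation}\label{eq:r}
    r_x\coloneqq\frac{\|x-o_c\|}{\lambda}>R_x-s_x(c)\geq0
    \qquad\text{and}\qquad
    u_x\coloneqq\frac{x-o_c}{\|x-o_c\|}.
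\end{equation}
Fix an exponent $\theta\in\{0,1/2\}$. Let $P_c$ be the set of probability vectors $\gamma\in\mathbb R^S$ supported on $Z_c$ such that
\[
    \sum_{x\in Z_c}\gamma_x r_x^{\theta}u_x=0.
\]
Proposition~\ref{prop:opt} gives $0\in\conv\{u_x:x\in Z_c\}$, so $P_c$ is a non-empty polytope. From now on, sums involving $r_x$ or $u_x$ run over the support of $\gamma$.

\begin{lemma}\label{lem:median}
There are $c\in T$ and $\gamma\in P_c$ such that $\gamma(K)\leq1/2$ for every branch $K$ at $c$.
\end{lemma}
\begin{proof}
Suppose not. Then the connected set $P_c$ is covered by the disjoint relatively open sets $\{\gamma:\gamma(K)>1/2\}$, where $K$ runs over the branches at $c$. So a single branch $K_c$ satisfies $\gamma(K_c)>1/2$ for all $\gamma\in P_c$.

In this way every node of $T$ selects an incident arc. There are more nodes than arcs, so some arc is selected by both its ends. Let $U$ and $W$ be its sides. Then $K_c\in\{U,W\}$ for every point $c$ of this closed arc, and both values occur.

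If $c_i\to c$ and $\gamma^i\in P_{c_i}$, then every limit point of the sequence $\gamma^i$ lies in $P_c$, by the continuity of $o_c$. Hence the conditions $K_c=U$ and $K_c=W$ define closed subsets of the arc. This contradicts its connectedness.
\end{proof}

For a fixed $c$ and $x,y\in Z_c$, put
\[
    g_{xy}\coloneqq\langle u_x,u_y\rangle
    \qquad\text{and}\qquad
    \Phi_{xy}\coloneqq\frac{\|x-y\|^2-(r_x+r_y)^2}{r_x+r_y}.
\]

\begin{lemma}\label{lem:pair}
For all $x,y\in Z_c$, we have
\begin{equation}\label{eq:lower}
    \Phi_{xy}\geq\nu(r_x+r_y)-\lambda^2(1+g_{xy})\sqrt{r_xr_y}.
\end{equation}
If $x\neq y$ and $s_x(c)+s_y(c)-\dist(\tau_x,\tau_y)\leq\varepsilon^+-\varepsilon^-$ for some $\varepsilon^+,\varepsilon^-\geq0$, then
\begin{equation}\label{eq:upper}
    \Phi_{xy}<(1+\lambda)\varepsilon^+-\tfrac32\varepsilon^-.
\end{equation}
\end{lemma}
\begin{proof}
Put $D\coloneqq r_x+r_y$. Inequality~\eqref{eq:lower} follows from $\|x-y\|^2=\lambda^2D^2-2\lambda^2(1+g_{xy})r_xr_y$ and $D\geq2\sqrt{r_xr_y}$.

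Let $\varepsilon\coloneqq s_x(c)+s_y(c)-\dist(\tau_x,\tau_y)$. By~\eqref{eq:dual} and~\eqref{eq:r}, we have $\|x-y\|<D+\varepsilon$. If $\varepsilon\geq0$, then $\|x-y\|\leq\lambda D$ gives
\[
    \Phi_{xy}=\big(\|x-y\|-D\big)\Big(1+\frac{\|x-y\|}{D}\Big)<(1+\lambda)\varepsilon.
\]
Suppose that $\varepsilon<0$. Lemma~\ref{lem:radius} yields $-\varepsilon\leq R_x-s_x(c)<r_x$, and similarly $-\varepsilon<r_y$. Hence $-\varepsilon<D/2$, and $\Phi_{xy}<\varepsilon(2+\varepsilon/D)\leq\frac32\varepsilon$.

In both cases, $\Phi_{xy}<\kappa(\varepsilon^+-\varepsilon^-)$ for some $\kappa\in[3/2,1+\lambda]$, which implies~\eqref{eq:upper}.
\end{proof}

\section{Intersecting ellipsoids}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}

The case $d=6$ follows from the case $d=7$: embed $\mathbb R^6$ in $\mathbb R^7$ and project a common point of the ellipsoids orthogonally back. In the other cases, put
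\[
    N\coloneqq d+2,\qquad
    n\coloneqq\begin{cases}d+2&\text{if }3\leq d\leq5,\\ d+1&\text{if }d\geq7,\end{cases}
    \qquad\lambda\coloneqq\lambda_{n-1},\qquad C\coloneqq\frac{13}{8}.
\]
Then $\lambda^2=2-2/n$, $\nu=1-2/n$, and $1+\lambda<\frac32C$. Assume for a contradiction that the ellipsoids $\mathcal E_\lambda(ab)$, $ab\in\mathcal M$, have no common point.

For $c\in T$ and $ab\in\mathcal M$, let $s_a(c)$ and $s_b(c)$ be the distances from $\tau_a$ and $\tau_b$ to the point of the path $[\tau_a,\tau_b]$ nearest to $c$. These functions are continuous and satisfy~\eqref{eq:s}. By~\eqref{eq:dual},
\[
    \big(R_a-s_a(c)\big)+\big(R_b-s_b(c)\big)=\|a-b\|.
\]
So a point $p$ with $f_c(p)\leq0$ would lie in all the ellipsoids. Thus~\eqref{eq:empty} holds, and we use Subsection~\ref{sub:balls} with $\theta=1/2$. Root $T$ at the point $c$ given by Lemma~\ref{lem:median}, and write $s_x\coloneqq s_x(c)$.

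\medskip
\textit{Step 1: choice of weights.}
Call a branch $K$ at $c$ \textit{heavy} for $\gamma\in P_c$ if
\begin{equation}\label{eq:heavy}
    \gamma(S\setminus K)<\min\Big\{\frac12,\ C\max_{x\in K}\gamma_x\Big\}.
\end{equation}
This condition is open in $\gamma$, and at most one branch is heavy for a given $\gamma$. We claim that some $\gamma\in P_c$ has no heavy branch and satisfies one of the following conditions.
\begin{itemize}
    \item[(i)] The support of $\gamma$ has at most $N-1$ points.
    \item[(ii)] The support of $\gamma$ has $N$ points, and the two sides of~\eqref{eq:heavy} are equal for some branch containing at most $N/2$ of them.
\end{itemize}

The polytope $P_c$ is cut out of a non-negative orthant by $d+1$ equations. So each of its vertices is supported on at most $N-1$ points, and each of its edges on at most $N$ points. If some vertex has no heavy branch, we get~(i).

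Otherwise, every vertex has exactly one heavy branch. It cannot be the same branch $K$ for all vertices, since then $\gamma(K)>1/2$ on all of $P_c$, contrary to the choice of $c$. The graph of a polytope is connected, so two adjacent vertices $\gamma^0$ and $\gamma^1$ have different heavy branches $K_0$ and $K_1$. One of these, say $K_0$, contains at most $N/2$ points of the union of their supports. Moving from $\gamma^0$ to $\gamma^1$, let $\gamma$ be the first vector for which $K_0$ is not heavy. Then the two sides of~\eqref{eq:heavy} are equal for $K_0$. No other branch is heavy for $\gamma$, because it would also be heavy slightly earlier. Thus $\gamma$ satisfies (i) or~(ii), and the claim is proved.

Fix such a vector $\gamma$. After scaling $S$, the numbers $R_x$, and the tree $T$, we may assume that $\sum_x\gamma_x\sqrt{r_x}=1$. Define a probability vector $\alpha$ and a number $\sigma\geq0$ by
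\[
    \alpha_x\coloneqq\gamma_x\sqrt{r_x},\qquad
    \sigma^2\coloneqq\sum_{x:\,\gamma_x>0}\frac{(\alpha_x-\gamma_x)^2}{\gamma_x}=\sum_x\gamma_xr_x-1.
\]
Write $\xi_+\coloneqq\max\{\xi,0\}$. The Cauchy--Schwarz inequality gives $\sum_x|\alpha_x-\gamma_x|\leq\sigma$, and hence
\begin{equation}\label{eq:tv}
    \sum_x(\alpha_x-\gamma_x)_+=\sum_x(\gamma_x-\alpha_x)_+\leq\frac\sigma2.
\end{equation}
We now estimate $\Psi\coloneqq\frac12\sum_{x\neq y}\gamma_x\gamma_y\Phi_{xy}$, where the sum is over ordered pairs, from both sides.

\medskip
\textit{Step 2: the lower bound.}
Multiply~\eqref{eq:lower} by $\gamma_x\gamma_y$ and sum over all $x$ and $y$. Since $\sum_x\alpha_xu_x=0$ and $\Phi_{xx}=-2r_x$, we obtain
\begin{equation}\label{eq:psilower}
    \Psi\geq\sum_x\alpha_x^2+\nu(1+\sigma^2)-\frac{\lambda^2}{2}=\sum_x\alpha_x^2-\frac1n+\nu\sigma^2.
\end{equation}

\textit{Step 3: the upper bound.}
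For an arc $e$, let $a_e$ be the only point of $S_e$ matched outside $S_e$, and put $X_e\coloneqq S_e\setminus\{a_e\}$. If $xx'\in\mathcal M$, then $s_x$ is the length of the intersection of the paths $[\tau_x,c]$ and $[\tau_x,\tau_{x'}]$. Therefore, $s_x=\sum_{e:\,a_e=x}z_e$.

Consequently, for $x\neq y$, the contribution of an arc $e$ to $s_x+s_y-\dist(\tau_x,\tau_y)$ is $z_e$ if one of the points is $a_e$ and the other lies in $X_e$. It is $-z_e$ if one of them lies in $X_e$ and the other in $S\setminus S_e$, and it is zero otherwise. The support of $\gamma$ has at least two points, so~\eqref{eq:upper} yields
\begin{equation}\label{eq:arcs}
    \Psi<\sum_ez_e\,\gamma(X_e)\Big((1+\lambda)\gamma_{a_e}-\frac32\gamma(S\setminus S_e)\Big).
\end{equation}
Put
\begin{equation}\label{eq:delta}
\begin{gathered}
    A\coloneqq\Big\{a:\frac{3}{4(1+\lambda)}<\gamma_a\leq\frac12\Big\},\\
    h(\xi)\coloneqq\Big(\frac12-\xi\Big)\Big((1+\lambda)\xi-\frac34\Big),\qquad
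    \delta\coloneqq\sum_{a\in A}h(\gamma_a)\geq0.
\end{gathered}
\end{equation}

Consider a positive term of~\eqref{eq:arcs}. Let $a\coloneqq a_e$, and let $K$ be the branch containing $S_e$. Then $\gamma(S\setminus K)\leq\gamma(S\setminus S_e)<C\gamma_a$. As $K$ is not heavy, we must have $\gamma(S\setminus K)\geq1/2$. Hence $\gamma(X_e)\leq1/2-\gamma_a$, the point $a$ lies in $A$, and the term is at most $z_eh(\gamma_a)$.

The arcs with $a_e=a$ have total length $s_a$. For every $y\in Z_c\setminus K$, inequality~\eqref{eq:s}, Lemma~\ref{lem:radius}, and~\eqref{eq:r} give
\[
    s_a\leq\dist(\tau_a,c)=\dist(\tau_a,\tau_y)-\dist(\tau_y,c)\leq R_y-s_y<r_y.
\]
Averaging the square roots with the weights $\gamma_y$ and using~\eqref{eq:tv}, we get
\[
    \sqrt{s_a}\leq\frac{\alpha(S\setminus K)}{\gamma(S\setminus K)}\leq1+\sigma.
\]
Therefore,
\begin{equation}\label{eq:psiupper}
    \Psi<(1+\sigma)^2\delta.
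\end{equation}

\textit{Step 4: the contradiction.}
It remains to apply an inequality for probability vectors, which is proved in Subsection~\ref{sub:lemma}.

\begin{lemma}\label{lem:main}
Let either $N=n\in\{5,6,7\}$ or $N=n+1\geq9$, and put $\lambda=\lambda_{n-1}$ and $\nu=1-2/n$. Let $\alpha$ and $\gamma$ be probability vectors with the same support, of size at most $N$. Define $\sigma\geq0$ by $\sigma^2=\sum_{\gamma_x>0}(\alpha_x-\gamma_x)^2/\gamma_x$, and define $A$ and $\delta$ by~\eqref{eq:delta}.

If the support has $n+1$ points and $\max_x\gamma_x\leq4/13$, assume in addition that it contains a set $U$ with $|U|\geq N/2$ and a point $a\notin U$ such that $\gamma(U)=C\gamma_a$. Then
\[
    \sum_x\alpha_x^2-\frac1n+\nu\sigma^2\geq(1+\sigma)^2\delta.
\]
\end{lemma}

Our vector $\gamma$ satisfies the additional assumption. Indeed, if its support has $n+1$ points, then (ii) holds for some branch $K$. If also $\max_x\gamma_x\leq4/13=1/(2C)$, then $\gamma(S\setminus K)=C\gamma_a$ for a point $a\in K$ of the largest weight. We take for $U$ the part of the support outside $K$.

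So Lemma~\ref{lem:main} contradicts~\eqref{eq:psilower} and~\eqref{eq:psiupper}. This proves Theorem~\ref{thm:main}. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:main}}\label{sub:lemma}

Adding zero coordinates if necessary, regard $\alpha$ and $\gamma$ as vectors in $\mathbb R^N$. Put
\[
    \beta\coloneqq\Big(\sum_x\Big(\alpha_x-\frac1N\Big)^2\Big)^{1/2},\qquad Q\coloneqq\beta^2+\nu\sigma^2,\qquad\eta\coloneqq\frac1n-\frac1N.
\]
Since $\beta^2=\sum_x\alpha_x^2-1/N$, we have to show that $Q\geq\eta+(1+\sigma)^2\delta$. For $n\leq7$, we have $\eta=0$ and $\nu\geq3/5$. For $n\geq8$, we have $\eta=\frac{1}{N(N-1)}\leq\frac1{72}$ and $\nu\geq3/4$. We distinguish two cases.

\medskip
\texttt{1.} The set $A$ is empty, so $\delta=0$. If the support has at most $n$ points, then $\sum_x\alpha_x^2\geq1/n$, and we are done. So assume that it has $N=n+1\geq9$ points. Applying the Cauchy--Schwarz inequality to each sum $\gamma_x-\frac1N=(\alpha_x-\frac1N)+(\gamma_x-\alpha_x)$, we get
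\[
    Q\geq\sum_x\frac{\nu}{\nu+\gamma_x}\Big(\gamma_x-\frac1N\Big)^2.
\]
Note that $\nu/(\nu+4/13)\geq39/55$, and that each summand increases with $\gamma_x$ for $\gamma_x>1/N$. So if some $\gamma_x$ exceeds $4/13$, then
\[
    Q\geq\frac{39}{55}\Big(\frac4{13}-\frac19\Big)^2>\frac1{72}\geq\eta.
\]

Otherwise, $Q\geq\frac{39}{55}\|v\|^2$, where $v_x\coloneqq1/N-\gamma_x$, and the additional assumption applies. Put $m\coloneqq|U|\geq5$. Let $w\in\mathbb R^N$ be equal to $1$ on $U$, to $-C$ at $a$, and to $0$ elsewhere. Then $\langle w,v\rangle=(m-C)/N$. Since $v$ is orthogonal to the all-ones vector, we may project $w$ onto the orthogonal complement of that vector, and so
\[
    \frac{(m-C)^2}{N^2}\leq\|v\|^2\Big(m+C^2-\frac{(m-C)^2}{N}\Big).
\]
Therefore,
\[
    \frac1{N^2\|v\|^2}\leq\frac{m+C^2}{(m-C)^2}-\frac1N<\frac35.
\]
For the last inequality, note that the first fraction is $489/729<0.7$ for $m=5$, in which case $N\leq10$, and that it is less than $1/2$ for $m\geq6$. Since $N\geq9$, we conclude that
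\[
    Q\geq\frac{39}{55}\cdot\frac{5}{3N^2}=\frac{13}{11N^2}>\frac1{N(N-1)}=\eta.
\]

\texttt{2.} The set $A$ is non-empty. Put $\mu\coloneqq2.31$ if $n\leq7$ and $\mu\coloneqq2.415$ if $n\geq8$, so that $1+\lambda<\mu$. Let $\bar h(\xi)\coloneqq(\frac12-\xi)(\mu\xi-\frac34)$. For $a\in A$, we have $\gamma_a>0.31$ and $h(\gamma_a)\leq\bar h(\gamma_a)$.

For $\xi\geq0$, direct expansion gives
\begin{align*}
    \tfrac12\big(\xi-\tfrac15\big)^2-\bar h(\xi)&=2.81\xi^2-2.105\xi+0.395&&\text{if }n\leq7,\\
    \tfrac12\big(\xi-\tfrac19\big)^2-\bar h(\xi)-\tfrac1{72}&\geq2.915\xi^2-2.0687\xi+0.3672&&\text{if }n\geq8.
\end{align*}
Both quadratics have negative discriminants. Hence $h(\gamma_a)+\eta\leq\frac12(\gamma_a-1/N)^2$ for every $a\in A$. Also,
\[
    0<\gamma_a-\frac1N\leq\Big|\alpha_a-\frac1N\Big|+(\gamma_a-\alpha_a)_+.
\]
Inequality~\eqref{eq:tv} uses only the definition of $\sigma$, so it holds here. Together with the triangle inequality, it yields
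\begin{equation}\label{eq:dev}
    \sqrt{\delta+\eta}\leq\frac1{\sqrt2}\Big(\sum_{a\in A}\Big(\gamma_a-\frac1N\Big)^2\Big)^{1/2}\leq\frac{\beta}{\sqrt2}+\frac{\sigma}{\sqrt8}.
\end{equation}

Next, we bound $\delta$ by a constant. Clearly, $|A|\leq3$. The maximum of $\bar h$ equals $(\mu/2-3/4)^2/(4\mu)$, which is less than $0.018$ for $n\leq7$ and less than $0.022$ for $n\geq8$. If $|A|=3$, then $\delta\leq3\bar h(1/3)<0.028$, because $\bar h$ is concave and increases on $[0,1/3]$. So in all cases $\sqrt\delta<0.19$ for $n\leq7$ and $\sqrt\delta<0.21$ for $n\geq8$. In both ranges,
\[
    \frac1{\sqrt8}+\sqrt\delta\leq\sqrt{\frac\nu2}.
\]
Combining this with~\eqref{eq:dev}, we obtain
\[
    \sqrt{\eta+(1+\sigma)^2\delta}\leq\sqrt{\eta+\delta}+\sigma\sqrt\delta\leq\frac{\beta+\sqrt\nu\,\sigma}{\sqrt2}\leq\sqrt Q,
\]
as required. \hfill$\square$

\section{Steiner stars, red-blue matchings, and diametral balls}\label{sec:other}

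\subsection{Proof of Theorem~\ref{thm:star}}

Put $\lambda\coloneqq\lambda_d$ and assume that $t(S)>\lambda\cost(\mathcal M)$. This time, we share the length of each arc equally among the points of $S_e$. That is, for $T$ rooted at $c$, put
\[
    s_x(c)\coloneqq\sum_{e:\,x\in S_e}\frac{z_e}{|S_e|}.
\]
These functions are continuous and satisfy~\eqref{eq:s}, and their sum is the total length of $T$. The paths $[\tau_a,\tau_b]$, $ab\in\mathcal M$, cover every arc exactly once. So~\eqref{eq:dual} gives $\sum_x(R_x-s_x(c))=\cost(\mathcal M)$, and hence~\eqref{eq:empty} holds.

Lemma~\ref{lem:median} with $\theta=0$ provides a root $c$ and a probability vector $\gamma$ on $Z_c$ such that $\sum_x\gamma_xu_x=0$ and $w_e\coloneqq\gamma(S_e)\leq1/2$ for every arc $e$. Consider the weights
\[
    \pi_{xy}\coloneqq\gamma_x\gamma_y(1-g_{xy})\geq0.
\]
They satisfy $\pi_{xx}=0$ and $\sum_y\pi_{xy}=\gamma_x$. With $m_e\coloneqq\sum_{x\in S_e}\gamma_xu_x$, we have
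\[
    \sum_{x,y\in S_e}\pi_{xy}=w_e^2-\|m_e\|^2\leq w_e(1-w_e)\leq w_e(1-w_e)+\|m_e\|^2=\sum_{x\in S_e,\,y\notin S_e}\pi_{xy}.
\]
Recall that $|S_e|\geq3$. So an arc $e$ contributes at most $\frac23z_e$ to $s_x(c)+s_y(c)-\dist(\tau_x,\tau_y)$ if $x,y\in S_e$, at most $-\frac23z_e$ if $S_e$ separates $x$ and $y$, and zero otherwise. Summing~\eqref{eq:upper} over ordered pairs, we get
\[
    \sum_{x,y}\pi_{xy}\Phi_{xy}<\frac23\sum_ez_ew_e(1-w_e)\big((1+\lambda)-3\big)\leq0.
\]

On the other hand, scale so that the numbers $\alpha_x\coloneqq\gamma_x\sqrt{r_x}$ sum to $1$. Then $\sum_x\gamma_xr_x\geq1$. The symmetric $d\times d$ matrix $\sum_x\alpha_xu_xu_x^{\top}$ has trace $1$. Hence the trace of its square, which equals $\sum_{x,y}\alpha_x\alpha_yg_{xy}^2$, is at least $1/d$. By~\eqref{eq:lower},
\[
    \sum_{x,y}\pi_{xy}\Phi_{xy}\geq2\nu\sum_x\gamma_xr_x-\lambda^2\sum_{x,y}\alpha_x\alpha_y(1-g_{xy}^2)\geq2\nu-\lambda^2\Big(1-\frac1d\Big)=0,
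\]
a contradiction. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:redblue}}

By Egerv\'ary's duality theorem for the assignment problem~\cite[Chapter~17]{Schrijver}, there are real numbers $R_x$ such that $\|a-b\|\leq R_a+R_b$ for every red $a$ and blue $b$, with equality for $ab\in\mathcal M$. It suffices to show that the function
\[
    f(p)\coloneqq\max_{a\text{ red},\ b\text{ blue}}\Big(\|a-p\|+\|b-p\|-\sqrt2(R_a+R_b)\Big)
\]
takes a non-positive value. Suppose that its minimum is positive, and place the origin at a minimizer.

The expression being maximized is the sum of a term depending on $a$ and a term depending on $b$. So the pairs attaining the maximum at the origin form a product $U\times W$. For $a\in U$ and $b\in W$, we have
\[
    2\|a\|^2+2\|b\|^2\geq\big(\|a\|+\|b\|\big)^2>2\|a-b\|^2.
\]
Thus $\langle a,b\rangle>0$, and in particular $a,b\neq0$. By Proposition~\ref{prop:opt}, there are vectors $v\in\conv\{a/\|a\|:a\in U\}$ and $w\in\conv\{b/\|b\|:b\in W\}$ with $v+w=0$. This is impossible, since $\langle v,w\rangle>0$. \hfill$\square$

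\subsection{Proof of Proposition~\ref{prop:balls}}

We add two points to a planar configuration of Bereg et al.~\cite{Bereg} whose disks have only one common point. Let $a_1=a_2=a_3=0$. Let $b_1=(100,0,0)$, $b_2$, and $b_3$ be the vertices of an equilateral triangle centered at the origin in the plane of the first two coordinates. Put $x\coloneqq(12,0,1)$, $y\coloneqq(0,0,4)$, and $\mathcal M\coloneqq\{a_1b_1,a_2b_2,a_3b_3,xy\}$.

Assign the radius $2$ to each $a_i$, the radius $98$ to each $b_i$, the radius $9/4$ to $y$, and the radius $\sqrt{153}-9/4>10.1$ to $x$. We have
\begin{gather*}
    \|a_i-b_j\|=100,\qquad\|b_i-b_j\|<174,\qquad\|x-y\|=\sqrt{153},\\
    \|x-a_i\|<12.1,\qquad\|x-b_i\|<107,\qquad\|y-a_i\|=4,\qquad\|y-b_i\|<100.1.
\end{gather*}
So every distance is at most the sum of the two radii, with equality on $\mathcal M$. Hence $\mathcal M$ is a max-sum matching.

A common point $p$ of the balls $B(a_ib_i)$ satisfies $\langle p,p-b_i\rangle\leq0$ for $i=1,2,3$. Summing these inequalities gives $p=0$. But $0\notin B(xy)$, because $\langle x,y\rangle=4>0$.

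To make the points distinct, replace $a_i$ by $-\varepsilon b_i/100$ and its radius by $2+\varepsilon$. The inequalities between distances and radii persist, as do the equalities on $\mathcal M$. By compactness, the four balls still have no common point for small $\varepsilon>0$. \hfill$\square$

\end{document}
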